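\documentclass[12pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{mainth}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title[Universal frame sets for rational functions]{A short proof of the universal frame set theorem for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semenov's theorem provides, for given $\eps>0$ and $M\in\N$, a set $\Lambda\subset\R$ of upper density at most $1+\eps$ such that
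$$\{e^{2\pi i\lambda t}g(t-n)\colon \lambda\in\Lambda,\ n\in\Z\}$$
is a frame in $L^2(\R)$ for all rational windows $g$ of degree $M$ that satisfy a non-vanishing condition. We give a short self-contained proof, under a weaker condition. Our set consists of the integers and a sparse periodic sequence of finite clusters. Simple and multiple poles are treated together, and no determinant is computed.
\end{abstract}

\maketitle

\section{Introduction}

The time-frequency shifts of a function $g\in L^2(\R)$ are
$$\pi_{\lambda,\mu}g(t)=e^{2\pi i\lambda t}g(t-\mu),\qquad \lambda,\mu\in\R.$$
With a countable set $\Lambda\subset\R$ we associate the \emph{Gabor system} $\G(g,\Lambda\times\Z)=\{\pi_{\lambda,n}g\}_{\lambda\in\Lambda,\,n\in\Z}$. It is a \emph{frame} if there are $A,B>0$ such that every $f\in L^2(\R)$ satisfies
$$A\|f\|_2^2\le\sum_{\lambda\in\Lambda}\sum_{n\in\Z}|\langle f,\pi_{\lambda,n}g\rangle|^2\le B\|f\|_2^2.$$
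The size of $\Lambda$ is measured by the \emph{upper Beurling density}
$$D(\Lambda)=\limsup_{a\to\infty}\,\sup_{y\in\R}\frac{\#(\Lambda\cap[y,y+a])}{a},$$
whose critical value is $1$. According to a theorem of Semenov \cite{Sem}, one set of almost critical density serves a whole class of rational windows. The purpose of this note is to give a simpler proof.

\subsection{Semenov's theorem}
The class is the following.

\begin{definition}[\cite{Sem}]
The class $\K_1(M)$ consists of the functions
$$g(t)=\sum_{k=1}^N\frac{a_k}{(t-iw_k)^{j_k}},\qquad a_k\in\CC,\quad w_k\in\CC\setminus i\R,\quad j_k\in\N,\quad \sum_{k=1}^N j_k=M,$$
for which
\begin{equation}\label{eq:K}
\sum_{k=1}^N a_k\frac{(2\pi it)^{j_k-1}}{(j_k-1)!}\,e^{2\pi w_kt}\ne0\qquad\text{for all } t<0.
\end{equation}
\end{definition}

\begin{mainth}[{\cite[Theorem 2]{Sem}}]\label{th:1}
Given $\eps>0$ and $M\in\N$, one can find $\Lambda\subset\R$ with $D(\Lambda)\le1+\eps$ such that $\G(g,\Lambda\times\Z)$ is a frame in $L^2(\R)$ for all $g\in\K_1(M)$.
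\end{mainth}

The version for simple poles, \cite[Theorem 1]{Sem}, is the case $j_1=\dots=j_N=1$.

\subsection{A wider class}
Our argument needs less than \eqref{eq:K}.

\begin{definition}
Let $g=P/Q$, where $P,Q$ are polynomials, $\deg P<\deg Q\le M$, and $Q$ has no real zeros. Put
\begin{equation}\label{eq:u}
u(x)=2\pi i\sum_{Q(z)=0}\ \Res_{t=z}\,g(t)e^{2\pi itx}.
\end{equation}
We write $g\in\RR(M)$ if
\begin{equation}\label{eq:R}
\text{for every $\xi\in[0,1]$ there is an integer $r\ge0$ with $u(\xi+r)\ne0$.}
\end{equation}
\end{definition}

\begin{mainth}\label{th:2}
Given $\eps>0$ and $M\in\N$, let $\Lambda$ be the set defined in \eqref{eq:Lambda} below. Then $D(\Lambda)\le1+\eps$, and $\G(g,\Lambda\times\Z)$ is a frame in $L^2(\R)$ for all $g\in\RR(M)$.
\end{mainth}

We check in Section \ref{sec:th1} that $\K_1(M)\subset\RR(M)$, so Theorem \ref{th:2} contains Theorem \ref{th:1}. Remark \ref{rem:needed} shows that some condition on the window is unavoidable.

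\subsection{State of the art}
Belov, Kulikov and Lyubarskii \cite{BKL} found a frame criterion for rational windows on lattices. After the reflection $t\mapsto-t$, their Theorem 1.2 gives the conclusion of Theorem \ref{th:1} for windows with simple poles and pairwise distinct $\operatorname{Re}w_k$, with $\Lambda=\beta\Z$ and any irrational $\beta\in(\frac1{1+\eps},1)$. For the Poisson kernel, Belov and Semenov \cite{BS} have described all frames of the form $\G(g,\Lambda\times\Z)$.

We know of no earlier argument for the full Theorem \ref{th:1} other than the one in \cite{Sem}. That argument extends the criterion of \cite{BKL} to multiple poles, which produces a family of infinite band matrices. These are reduced by a case analysis to square blocks. The determinants of the blocks are computed for simple poles, and multiple poles are reached by a limiting procedure. None of these steps is needed below. Also, the determinant in \cite[Lemma 6.1]{Sem} vanishes when two poles differ by an integer. This is allowed in $\K_1(M)$, and for us it is not a special case. On the other hand, our clusters have about $2M^2$ points rather than $2M+1$, and our lower frame bound comes from compactness.

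Several ideas are borrowed. The plan of using one point per unit interval together with periodically repeated clusters, and of working period by period, is Semenov's. The passage from frames to sampling in Lemma \ref{lem:crit} goes back to Janssen \cite{J} and to Ron and Shen \cite{RS}; for non-uniform sets see \cite[Section 2]{GRS}. Reduction to finite systems and piecewise exponential functions are familiar tools for totally positive windows \cite{GS,KS}. Lemma \ref{lem:X} rests on the linear recurrence behind Prony's method, and combining two step sizes is a known remedy for aliasing in that method; see for instance \cite{CL}. The simplification comes from the jump relation of Lemma \ref{lem:jump} and from using the clusters at both ends of a period in Lemma \ref{lem:main}.

\subsection{Structure of the paper}
Section \ref{sec:outline} explains the idea. Sections \ref{sec:crit}--\ref{sec:main} contain one lemma each, and Section \ref{sec:th2} combines them into a proof of Theorem \ref{th:2}. Theorem \ref{th:1} is deduced in Section \ref{sec:th1}.

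\subsection{Notations}
As in \cite{Sem}, the Fourier transform is $\widehat f(x)=\int_\R f(t)e^{2\pi itx}\,dt$. The norm of $\ell^2(\Z)$ is written $\|\cdot\|$, and $\chi_I$ is the indicator function of $I$. In Sections \ref{sec:outline}--\ref{sec:th2} we fix $\eps>0$, $M\in\N$ and $g=P/Q\in\RR(M)$.

\section{Outline of the proof}\label{sec:outline}
The frame property follows if a sequence $c\in\ell^2(\Z)$ can be stably recovered from the values of $F_c=\sum_n c_n\widehat g(\cdot-n)$ on any translate $\xi+\Lambda$. Between consecutive integers, $F_c$ is an exponential polynomial from a fixed space of dimension at most $M$. At the integer $n$ this exponential polynomial changes by $c_nu(\cdot-n)$. A cluster of samples determines the piece in which it lies. Between two clusters, the samples on $\xi+\Z$ then give the convolution of $(c_n)$ with $(u(\xi+r))_{r\ge0}$. This determines the $c_n$, because the convolution of two non-zero one-sided sequences is non-zero. Each period involves finitely many unknowns, so uniqueness implies stability.

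\section{Main criterion}\label{sec:crit}
Let $V$ be the span of the functions $x^le^{2\pi izx}$ on $\R$, where $z$ is a zero of $Q$ and the integer $l\ge0$ is less than the multiplicity of $z$. This space is invariant under translations, and $\dim V\le M$. Define $u_+,u_-\in V$ by
$$u_\pm(x)=\pm2\pi i\sum_{Q(z)=0,\ \pm\im z>0}\ \Res_{t=z}\,g(t)e^{2\pi itx}.$$
By the residue theorem and Jordan's lemma, and with the convention $\widehat g(0)=u_+(0)$,
\begin{equation}\label{eq:ghat}
\widehat g=u_+\ \text{ on }[0,\infty),\qquad \widehat g=u_-\ \text{ on }(-\infty,0),\qquad u_+-u_-=u.
\end{equation}
In particular, $\widehat g$ is bounded and decays exponentially at $\pm\infty$. For $c\in\ell^2(\Z)$ put
$$F_c(x)=\sum_{n\in\Z}c_n\,\widehat g(x-n),\qquad x\in\R.$$

\begin{lemma}\label{lem:crit}
Let $\Lambda\subset\R$ be countable, and suppose that for some $A,B>0$
\begin{equation}\label{eq:crit}
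A\|c\|^2\le\sum_{\lambda\in\Lambda}|F_c(\xi+\lambda)|^2\le B\|c\|^2\qquad\text{for all } c\in\ell^2(\Z),\ \xi\in[0,1).
\end{equation}
Then $\G(g,\Lambda\times\Z)$ is a frame in $L^2(\R)$.
\end{lemma}

\begin{proof}
For $f\in L^2(\R)$ put $c(\xi)=\big(\overline{\widehat f(\xi-k)}\big)_{k\in\Z}$, so that $\int_0^1\|c(\xi)\|^2d\xi=\|f\|_2^2$. Plancherel's theorem and periodization give
$$e^{-2\pi in\lambda}\langle\pi_{\lambda,n}g,f\rangle=\int_\R\widehat g(x+\lambda)\overline{\widehat f(x)}\,e^{2\pi inx}\,dx=\int_0^1F_{c(\xi)}(\xi+\lambda)\,e^{2\pi in\xi}\,d\xi.$$
The function $\xi\mapsto F_{c(\xi)}(\xi+\lambda)$ is bounded by a multiple of $\|c(\xi)\|$, so it lies in $L^2(0,1)$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_{\lambda\in\Lambda}\sum_{n\in\Z}|\langle f,\pi_{\lambda,n}g\rangle|^2=\int_0^1\sum_{\lambda\in\Lambda}|F_{c(\xi)}(\xi+\lambda)|^2\,d\xi.
\end{equation}
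Now apply \eqref{eq:crit} under the integral sign.
\end{proof}

\section{Construction of $\Lambda$}\label{sec:Lambda}
Choose an integer $L\ge2M^2/\eps$ and put
\begin{equation}\label{eq:Lambda}
X=\left\{\frac{j+k\sqrt2}{5M}\colon j,k=0,\dots,M-1\right\},\qquad
\Lambda=\Z\cup(L\Z+X)\cup(L\Z-X).
\end{equation}
Note that $X\subset[0,\frac12)$. The set $\Lambda$ does not depend on $g$. It is $L$-periodic and has at most $L+2M^2$ points per period, so $D(\Lambda)\le1+\eps$.

\begin{lemma}\label{lem:X}
Let $y\in\R$ and $\sigma=\pm1$. If $v\in V$ vanishes on $y+\sigma X$, then $v=0$.
\end{lemma}

\begin{proof}
Put $a=\sigma/(5M)$. The translations $Sh=h(\cdot+a)$ and $Th=h(\cdot+a\sqrt2)$ are invertible operators on $V$. By the Cayley--Hamilton theorem, every integer power of $S$ is a linear combination of $I,S,\dots,S^{M-1}$, and likewise for $T$. Hence for all $j,k\in\Z$ the number
$$v\big(y+a(j+k\sqrt2)\big)=(S^jT^kv)(y)$$
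is a linear combination of the values of $v$ on $y+\sigma X$. So the continuous function $v$ vanishes on a dense subset of $\R$.
\end{proof}

\section{Structure of $F_c$}\label{sec:F}

\begin{lemma}\label{lem:jump}
For every $c\in\ell^2(\Z)$ there are functions $v_m\in V$, $m\in\Z$, such that
$$F_c=v_m\ \text{ on }[m,m+1)\qquad\text{and}\qquad v_m-v_{m-1}=c_m\,u(\cdot-m)\ \text{ on }\R.$$
\end{lemma}

\begin{proof}
Put
$$v_m(x)=\sum_{n\le m}c_nu_+(x-n)+\sum_{n>m}c_nu_-(x-n).$$
Both series converge locally uniformly on $\R$, since $u_\pm$ decays exponentially at $\pm\infty$. Their terms lie in the finite-dimensional space $V$, so $v_m\in V$. The two identities follow from \eqref{eq:ghat}.
\end{proof}

\section{Main lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
There is $A_0>0$ with the following property. Let $v_0\in V$ and $c_1,\dots,c_L\in\CC$, and put $v_m=v_0+\sum_{n=1}^mc_nu(\cdot-n)$ for $1\le m\le L$. Then for all $\xi\in[0,1]$ and $\sigma=\pm1$,
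\begin{equation}\label{eq:main}
A_0\sum_{n=1}^L|c_n|^2\le\sum_{x\in X}|v_0(\xi+\sigma x)|^2+\sum_{m=1}^{L-1}|v_m(\xi+m)|^2+\sum_{x\in X}|v_L(\xi+L+\sigma x)|^2.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is a non-negative Hermitian form in $(v_0,c_1,\dots,c_L)\in V\times\CC^L$, and it depends continuously on $\xi$. The interval $[0,1]$ and the unit sphere of $V\times\CC^L$ (in any norm) are compact. So it is enough to show that, for each fixed $\xi$ and $\sigma$, the form vanishes only at the origin.

Suppose that it vanishes. Then $v_0=v_L=0$ by Lemma \ref{lem:X}. Therefore
\begin{equation}\label{eq:conv}
\sum_{n=1}^{\min(m,L)}c_n\,u(\xi+m-n)=0\qquad\text{for all } m\ge1,
\end{equation}
because this sum equals $v_m(\xi+m)$ if $m<L$ and $v_L(\xi+m)$ if $m\ge L$.

Assume that not all $c_n$ are zero, and let $p$ be the least index with $c_p\ne0$. By \eqref{eq:R} there is a least integer $r\ge0$ with $u(\xi+r)\ne0$. Take $m=p+r$ in \eqref{eq:conv}. The terms with $n<p$ vanish by the choice of $p$, and those with $n>p$ vanish because $0\le m-n<r$. What remains is $c_pu(\xi+r)=0$, a contradiction.
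\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:th2}
The density was estimated in Section \ref{sec:Lambda}, so we only have to verify \eqref{eq:crit}. Fix $c\in\ell^2(\Z)$ and $\xi\in[0,1)$.

\smallskip
\textbf{Step 1: the upper bound.} Since $\widehat g$ is bounded and decays exponentially, the number $C=\sup_{y\in\R}\sum_{\lambda\in\Lambda}|\widehat g(y+\lambda)|$ is finite. As $\Z\subset\Lambda$, the Cauchy--Schwarz inequality gives
$$\sum_{\lambda\in\Lambda}|F_c(\xi+\lambda)|^2\le C\sum_{\lambda\in\Lambda}\sum_{n\in\Z}|c_n|^2\,|\widehat g(\xi+\lambda-n)|\le C^2\|c\|^2.$$

\textbf{Step 2: the lower bound.} Take $\sigma=1$ if $\xi<\frac12$ and $\sigma=-1$ otherwise, so that $\xi+\sigma X\subset[0,1)$. Apply Lemma \ref{lem:main} to the functions $v_0,\dots,v_L$ of Lemma \ref{lem:jump}. In \eqref{eq:main} each $v_m$ is evaluated only on $[m,m+1)$, where it equals $F_c$, and the arguments are distinct points of $\xi+\Lambda$. This proves the case $k=0$ of the inequality
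$$A_0\sum_{n=kL+1}^{kL+L}|c_n|^2\le\sum_{\lambda\in\Lambda\cap J_k}|F_c(\xi+\lambda)|^2,\qquad J_k=\left(kL-\tfrac12,\ kL+L+\tfrac12\right).$$
To obtain it for any $k\in\Z$, replace $(c_n)$ by $(c_{n+kL})$, which replaces $F_c$ by $F_c(\cdot+kL)$, and use $\Lambda+kL=\Lambda$. No point lies in more than two of the intervals $J_k$. Summing over $k$, we get the lower bound in \eqref{eq:crit} with $A=A_0/2$. \qed

\section{Proof of Theorem \ref{th:1}}\label{sec:th1}
Let $g\in\K_1(M)$, and take $Q(t)=\prod_k(t-iw_k)^{j_k}$. By Theorem \ref{th:2} it suffices to check \eqref{eq:R}. Computing the residues in \eqref{eq:u}, we find
$$u=2\pi i\sum_{k=1}^Nu_k,\qquad u_k(x)=a_k\frac{(2\pi ix)^{j_k-1}}{(j_k-1)!}\,e^{-2\pi w_kx},$$
while \eqref{eq:K} with $t=-x$ says that
\begin{equation}\label{eq:signed}
\sum_{k=1}^N(-1)^{j_k-1}u_k(x)\ne0\qquad\text{for all } x>0.
\end{equation}
For simple poles this gives \eqref{eq:R} at once, with $r=1$.

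In general, suppose that $\xi\in[0,1]$ and $u(\xi+r)=0$ for all integers $r\ge0$. As a function of $r$, the term $u_k(\xi+r)$ is a constant multiple of $(\xi+r)^{j_k-1}\rho_k^{\,r}$, where $\rho_k=e^{-2\pi w_k}$. The sequences $\big((\xi+r)^{j-1}\rho^r\big)_{r\ge0}$ with distinct pairs $(j,\rho)\in\N\times(\CC\setminus\{0\})$ are linearly independent, by the elementary theory of linear recurrences. Hence the terms $u_k(\xi+r)$ cancel within each group of indices $k$ having the same pair $(j_k,\rho_k)$. The sign $(-1)^{j_k-1}$ is constant on each group, so the sum in \eqref{eq:signed} vanishes at $x=\xi+1>0$. This contradiction proves \eqref{eq:R}. \qed

\begin{remark}\label{rem:needed}
No set $\Lambda$ with $D(\Lambda)<2$ serves all rational windows of degree $2$. Indeed, some closed interval of length $1$ contains at most one point of such a set. So $(\xi_0+\Lambda)\cap[0,1]\subset\{x_0\}$ for some $\xi_0\in\R$ and $x_0\in[0,1]$. Take
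$$g(t)=\frac1{t-1-i}-\frac{e^{2\pi ix_0}}{t-i},\qquad \widehat g(x)=2\pi i\,e^{-2\pi x}\big(e^{2\pi ix}-e^{2\pi ix_0}\big)\chi_{[0,\infty)}(x).$$
The function $F=\widehat g-e^{-2\pi}\widehat g(\cdot-1)$ is supported in $[0,1]$, and $F(x)=O(|x-x_0|)$. Let $\widehat f=\chi_I-e^{-2\pi}\chi_{I-1}$, where $I=[\xi_0,\xi_0+\delta]$ and $0<\delta<1$. The integrand in \eqref{eq:parseval} is $1$-periodic, so the integral there equals $\int_I\sum_{\lambda}|F(\xi+\lambda)|^2d\xi$. This is $O(\delta^3)$ as $\delta\to0$, whereas $\|f\|_2^2\ge\delta$. Thus there is no lower frame bound.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BKL} Yu.~Belov, A.~Kulikov, Yu.~Lyubarskii, \emph{Gabor frames for rational functions}, Invent. Math. \textbf{231} (2023), 431--466; arXiv:2103.08959.

\bibitem{BS} Yu.~Belov, A.~V.~Semenov, \emph{Irregular Gabor frames for the Poisson kernel}, preprint (2026), arXiv:2610.30037.

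\bibitem{CL} A.~Cuyt, W.-s.~Lee, \emph{How to get high resolution results from sparse and coarsely sampled data}, Appl. Comput. Harmon. Anal. \textbf{48} (2020), 1066--1087.

\bibitem{GRS} K.~Gr\"ochenig, J.~L.~Romero, J.~St\"ockler, \emph{Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions}, Invent. Math. \textbf{211} (2018), 1119--1148.

\bibitem{GS} K.~Gr\"ochenig, J.~St\"ockler, \emph{Gabor frames and totally positive functions}, Duke Math. J. \textbf{162} (2013), 1003--1031.

\bibitem{J} A.~J.~E.~M.~Janssen, \emph{Duality and biorthogonality for Weyl--Heisenberg frames}, J. Fourier Anal. Appl. \textbf{1} (1995), 403--436.

\bibitem{KS} T.~Kloos, J.~St\"ockler, \emph{Zak transforms and Gabor frames of totally positive functions and exponential B-splines}, J. Approx. Theory \textbf{184} (2014), 209--237.

\bibitem{RS} A.~Ron, Z.~Shen, \emph{Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$}, Duke Math. J. \textbf{89} (1997), 237--282.

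\bibitem{Sem} A.~V.~Semenov, \emph{Universal frame set for rational functions}, preprint (2025), arXiv:2510.25930.

\end{thebibliography}

\end{document}
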